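\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\HS}{\mathbb H^{d+1}}
\newcommand{\m}{m^{\mathrm{BMS}}}
\newcommand{\calM}{\mathcal M}
\newcommand{\calR}{\mathcal R}
\newcommand{\GHol}{\mathscr G}
\newcommand{\one}{\mathbf 1}

\title[A short proof of exponential mixing of frame flows]
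{A short proof of exponential mixing of frame flows for geometrically finite hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Sarkar--Winter and Li--Pan--Sarkar that the frame flow of a Zariski dense geometrically finite hyperbolic manifold mixes exponentially for the Bowen--Margulis--Sullivan measure. One argument covers manifolds with and without cusps. In place of a Markov coding, we write a cut-off Patterson--Sullivan measure as an average of \emph{overlapping} copies of itself. In place of Dolgopyat operators and large deviations, we use two inequalities for one weighted $L^2$ seminorm. The required cancellation comes from the positivity of two covariance matrices.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $d\ge1$ and let $G=\SO(d+1,1)^\circ$ act on the hyperbolic space $\HS$. Give $G$ a left invariant Riemannian metric which is also right invariant under a maximal compact subgroup. For a torsion-free discrete subgroup $\Gamma<G$, the space $\Gamma\backslash G$ is the bundle of oriented orthonormal frames of $\Gamma\backslash\HS$. The frame flow is right multiplication by a one-parameter group $A=\{a_t\}$, and it covers the geodesic flow on $\Gamma\backslash G/M$, where $M\cong\SO(d)$. When $\Gamma$ is non-elementary and geometrically finite, we write $\m$ for the $M$-invariant Bowen--Margulis--Sullivan probability measure on $\Gamma\backslash G$.

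For lattices, exponential mixing comes from representation theory \cite{Moo87,Rat87}, and Mohammadi--Oh \cite{MO15} carried this approach to groups with large critical exponent. For arbitrary critical exponent, Winter \cite{Win15} showed that the frame flow is mixing if $\Gamma$ is Zariski dense. Exponential rates for the geodesic flow were found by Naud \cite{Nau05} and Stoyanov \cite{Sto11} without cusps, and by Li--Pan \cite{LP23} and Khalil \cite{Kha23} with cusps. The corresponding result for frames is the following theorem. It is due to Sarkar--Winter \cite{SW21} without cusps and to Li--Pan--Sarkar \cite{LPS23} with cusps. Here $\|\cdot\|_{C^\alpha}$ is the sum of the supremum norm and the $\alpha$-H\"older seminorm.

\begin{theorem}\label{thm:main}
Let $\Gamma<G$ be Zariski dense, torsion-free and geometrically finite. There are $C,\eta>0$ such that for all $\alpha\in(0,1]$, $\phi,\psi\in C^\alpha(\Gamma\backslash G,\R)$ and $t>0$,
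\[
\left|\int\phi(x)\psi(xa_t)\,d\m(x)-\m(\phi)\,\m(\psi)\right|
\le C\|\phi\|_{C^\alpha}\|\psi\|_{C^\alpha}e^{-\eta\alpha t}.
\]
\end{theorem}

Our aim is a short and complete proof of Theorem~\ref{thm:main}. Beyond textbook material, it uses three classical facts, all stated in Section~\ref{sec:prelim}: the thick--thin decomposition, the global measure formula, and the ergodicity of the geodesic flow. No earlier coding, spectral bound or mixing theorem is assumed.

\subsection{Connections with earlier work}
To our knowledge, the only earlier proof of Theorem~\ref{thm:main} in full generality is the combination of \cite{SW21}, \cite{LP23} and \cite{LPS23}. Sarkar \cite{Sar26} recently extended that method to congruence covers. Kelmer--Khalil--Sarkar \cite{KKS26} obtained a strong spectral gap when the critical exponent exceeds $d/2$, and Wu \cite{Wu26} treats frame flows on closed manifolds of variable negative curvature.

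Several of the ideas below are borrowed. The reduction to transfer operators twisted by representations of $AM$, and the roles of non-integrability and non-concentration, come from Dolgopyat \cite{Dol98} and from \cite{SW21,LPS23}. That cancellation on a recurrent set is enough is a principle of Tsujii--Zhang \cite{TZ23}, used in \cite{LPS23}.

Making a Patterson--Sullivan measure stationary by subtracting bumps at successive scales is the method of Connell--Muchnik \cite{CM07}. Li obtained an exponential moment in this way for convex cocompact groups in the appendix of \cite{LNP21}; see also \cite{Lec24} and the coupling argument of Young \cite{You99}. We add a cut-off, which makes all the maps uniform contractions, and a height function in the style of \cite{EMM98,Kha23}, which handles the cusps.

Combining suprema over cylinders with the strict convexity of $L^2$ is reminiscent of Dyatlov--Jin \cite{DJ18}, and building a Lyapunov function into the norm follows Hairer--Mattingly \cite{HM11}. Spectral bounds for finite overlapping systems on the line and in the plane were proved, by another method, in \cite{ARW23,ARW24,BS23}. The final Laplace transform argument is standard; see \cite{Pol85,AGY06}.

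\subsection{Outline of the proof}
There are three simplifications relative to \cite{LPS23}.

First, we do not partition the limit set. Let $\nu$ be the Patterson--Sullivan measure multiplied by a tent function and normalized. We show that $\nu=\sum p_\gamma\gamma_*\nu$, where the $\gamma\in\Gamma$ contract the unit ball and the constants $p_\gamma$ have an exponential tail. The images of the ball may overlap, so there are no boundaries to control. The frame flow is then a factor of a flow built on independent random variables. This replaces the coding of \cite{LP23}.

Second, we average over all branches and all pairs of nearby points instead of selecting good ones. To first order, the discrepancy between the holonomies of two branches at two points is a bilinear function of two independent random vectors. Both have nondegenerate covariance, so the mean square discrepancy is bounded below in terms of the Casimir eigenvalue.

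Third, we need no large deviation property. At frequency $\|\rho\|$ we stop the random product when its derivative first drops below a threshold $r\asymp\|\rho\|^{-1}$. The cancellation is weak only if the last step overshoots $r$ by a large factor, as happens in a cusp. We use a small power of this factor as a weight in the seminorm. A Lasota--Yorke inequality then contracts the overshoot in the same way that it contracts the derivative, and a Poincar\'e inequality controls the remaining $L^2$ term. This replaces the cones, the Dolgopyat operators, the renewal theorem and the combinatorics of cusp excursions. In particular, the geodesic flow does not have to be treated first.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} collects background, and Section~\ref{sec:model} builds the symbolic model. The spectral bound is stated in Section~\ref{sec:transfer} and proved in Sections~\ref{sec:cancel} and~\ref{sec:spectral}. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:mixing}.

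\section{Preliminaries}\label{sec:prelim}
Fix $\Gamma$ as in Theorem~\ref{thm:main}. The constants $c,C>0$, and those implied by $\ll$, $\asymp$ and $O(\cdot)$, may change from line to line. They depend only on $\Gamma$, the metric, and choices which have already been fixed. Other dependence is shown by subscripts.

\subsection{M\"obius transformations}
Write $\HS=\{(x,r):x\in\R^d,\ r>0\}$ and $o=(0,1)$. We regard $G$ as the group of orientation-preserving M\"obius transformations of $\R^d\cup\{\infty\}$. The frame $g$ has base point $go$, forward endpoint $g0$ and backward endpoint $g\infty$. We have $a_tx=e^{-t}x$ and $M=\SO(d)$. Put $L=AM$. For $l=a_tm$, write $t(l)=t$ and $dl=dt\,dm$, where $dm$ is the Haar probability measure. The derivative $Dg(x)$ belongs to $L$, and we denote its norm by $|g'(x)|$.

Let $\iota x=x/|x|^2$, let $n_x$ be translation by $x$, and put $n^-_x=\iota n_x\iota$. Then
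\begin{equation}\label{eq:stable}
l^{-1}n_x^-l=n^-_{e^{-t}m^{-1}x}\qquad\text{for }l=a_tm.
\end{equation}
For $x\in\R^d$ and $y\ne x$, the frame $F(x,y)=n_xn^-_{\iota(y-x)}$ is the unique element of $G$ which sends $0$ to $x$ with derivative $\Id$ and sends $\infty$ to $y$. Hence, if $gx\neq\infty$,
\begin{equation}\label{eq:frame}
gF(x,y)=F(gx,gy)Dg(x).
\end{equation}

If $y=g^{-1}\infty$ is finite, then $g$ is the map $x\mapsto\iota(x-y)$ followed by a similarity. In particular $|g'(x)|$ is proportional to $|x-y|^{-2}$. Differentiating $D\iota(x)=|x|^{-2}(\Id-2xx^{\mathsf T}/|x|^2)$, we find
\begin{gather}
\xi_g(x):=\nabla\log|g'|(x)=2\iota(g^{-1}\infty-x),\label{eq:xi}\\
Dg(x)^{-1}\partial_vDg(x)=\Theta(v,\xi_g(x)),\label{eq:theta}
\end{gather}
where
\[
\Theta(v,\xi)=\langle v,\xi\rangle\Id+v\xi^{\mathsf T}-\xi v^{\mathsf T}.
\]
Both formulas hold trivially when $g\infty=\infty$.

Let $B$ be the closed unit ball of $\R^d$, and let $B(x,r)$ denote open balls. For $g$ with no pole in $B$, put $|g|=\sup_B|g'|$. Then $gB$ is a ball of diameter at most $2|g|$.

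\begin{definition}[Admissible]
An element $g\in G$ is \emph{admissible} if $g(3B)\subset B$.
\end{definition}

Products of admissible elements are admissible. Let $\jmath$ be the involution $3\iota$.

\begin{lemma}\label{lem:adm}
Let $g,h$ be admissible.
\begin{enumerate}
\item On $B$ we have $|g|/4\le|g'|\le1/2$. Consequently $|g||h|/4\le|gh|\le|g||h|$.
\item On $B$ we have $|\xi_g|\le1$ and $\|D\xi_g\|\le1$.
\item The element $\jmath g^{-1}\jmath$ is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
The pole of $g$ lies outside $3B$, which gives (2) and the lower bound in (1). The map $g$ is an isometry from the Poincar\'e metric of $3B$ to that of a ball of radius at most $1$. Thus $|g'(x)|\le3/(9-|x|^2)\le1/2$ on $B$. For (3), if $|x|<3$ then $\jmath x\notin B$, so $g^{-1}\jmath x\notin3B$, so $\jmath g^{-1}\jmath x\in B$.
\end{proof}

\subsection{Geometrically finite subgroups}\label{sub:gf}
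Let $\Lambda$ be the limit set of $\Gamma$. It has no isolated points, and $\Gamma$ acts minimally on it. After a conjugation we may assume that $\Gamma$ contains a loxodromic element $\ell\in L$ with $t(\ell)>0$. Then $0,\infty\in\Lambda$. In a discrete group, an element which fixes one fixed point of a loxodromic element also fixes the other. In particular, $\infty$ is not a parabolic fixed point.

Identify the boundary with the set of isotropic lines in $\R^{d+2}$, so that $x\in\R^d$ corresponds to the line through $(1,x,|x|^2)$. Call a subset of the boundary \emph{spanning} if its lines span $\R^{d+2}$. M\"obius transformations preserve this property, and a spanning set cannot lie in an affine hyperplane of $\R^d$. The span of $\Lambda$ is $\Gamma$-invariant, so $\Lambda$ is spanning by Zariski density. A power of $\ell$ moves a finite spanning subset of $\Lambda-\{\infty\}$ into $B(0,1)$. Therefore
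\begin{equation}\label{eq:span}
\Lambda\cap B(0,1)\text{ is spanning.}
\end{equation}

We use the thick--thin decomposition \cite{Bow93} in the following form. There is a $\Gamma$-invariant family of disjoint open horoballs $H_q$, one at each parabolic fixed point $q$. Let $\hgt$ be the hyperbolic distance to the complement of their union. Then the sublevel sets of $\hgt$ in the convex hull of $\Lambda$ are compact modulo $\Gamma$. The function $\hgt$ is $1$-Lipschitz, and it vanishes if there are no cusps. If $D_q$ is the Euclidean diameter of $H_q$, then
\begin{equation}\label{eq:height}
\frac{D_q\,r}{|x-q|^2+r^2}\le e^{\hgt(x,r)},\qquad\text{with equality if }(x,r)\in H_q.
\end{equation}

\subsection{PS measure and BMS measure}
Let $\delta>0$ be the critical exponent and $\mu_o$ the Patterson--Sullivan measure at $o$. It has support $\Lambda$ and no atoms. We use its Euclidean form $d\mu=(1+|x|^2)^\delta d\mu_o$, which satisfies
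\begin{equation}\label{eq:conformal}
\mu(\gamma E)=\int_E|\gamma'|^\delta\,d\mu\qquad\text{for }\gamma\in\Gamma.
\end{equation}
In Hopf coordinates on $G/M$, the BMS measure is a multiple of
\[
|x-y|^{-2\delta}\,d\mu(x)\,d\mu(y)\,dt.
\]
On $\Gamma\backslash G/M$ it is finite, and it is ergodic for the geodesic flow \cite{Sul84}.

For $x\in\Lambda$, let $x_t$ be the point at distance $t$ from $o$ on the ray to $x$. The global measure formula \cite{Sul84,SV95} says that, uniformly in $x\in\Lambda$ and $t\geq0$, the spherical ball of radius $e^{-t}$ about $x$ has $\mu_o$-measure
\[
\asymp\exp\bigl(-\delta t+(k-\delta)\hgt(x_t)\bigr).
\]
Here $k$ is the rank of $q$ when $x_t\in H_q$, and every rank satisfies $0<k<2\delta$. Without cusps this is Sullivan's shadow lemma. Since $|k-\delta|<\delta$, the exponent has slope between $-2\delta$ and $-\kappa$ as a function of $t$, for some fixed $\kappa\in(0,1]$. We need only the resulting bounds
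\begin{equation}\label{eq:growth}
(r/r')^{2\delta}\ll\frac{\mu(B(x,r))}{\mu(B(x,r'))}\ll(r/r')^{\kappa}
\qquad\text{for }x\in\Lambda\cap4B,\ 0<r\le r'\le4.
\end{equation}

\section{Symbolic model for the frame flow}\label{sec:model}
\subsection{A stationary measure on the boundary}
Let $\chi(x)=\max\{1-|x|,0\}$ and $\nu=\chi\mu/\mu(\chi)$. The support of $\nu$ is spanning by \eqref{eq:span}.

\begin{proposition}\label{prop:stationary}
There are $\epsilon\in(0,1)$ and a probability measure $p$ on the admissible elements of $\Gamma$ such that
\[
\nu=\sum_\gamma p_\gamma\,\gamma_*\nu\qquad\text{and}\qquad\sum_\gamma p_\gamma|\gamma|^{-\epsilon}<\infty.
\]
\end{proposition}

The proof uses the weight $W_r(x)=\exp(\frac\kappa4\hgt(x,r))$. Since $\hgt$ is $1$-Lipschitz, $W_r\asymp W_r(z)$ on $B(z,2r)$, and $W_r\ll r^{-1/4}$ on $B$ for $r\le1$. In the next two lemmas, $z\in\Lambda\cap B$ and $0<r\le1$. The first says that a large weight decreases on average at the next scale. The second finds a copy of $\nu$ wherever the weight is bounded.

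\begin{lemma}\label{lem:drift}
For all $\lambda\in(0,1)$,
\[
\int_{B(z,2r)}W_{\lambda r}\,d\mu\le\bigl(C\lambda^{\kappa/4}W_r(z)+C_\lambda\bigr)\mu(B(z,r)).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:growth}, $\mu(B(z,4r))\ll\mu(B(z,r))$. The set $B(z,2r)\times\{\lambda r\}$ is connected and has hyperbolic diameter at most $4/\lambda$. If no single horoball contains it, then $\hgt$ vanishes somewhere on it, and $W_{\lambda r}\le C_\lambda$ on $B(z,2r)$.

If it lies in $H_q$, then \eqref{eq:height} gives
\[
W_{\lambda r}(x)\le\lambda^{\kappa/4}\bigl(1+r^2|x-q|^{-2}\bigr)^{\kappa/4}W_r(x)
\qquad\text{for }x\in B(z,2r).
\]
The middle factor is at most $2$ outside $B(q,r)$. If this ball meets $B(z,2r)$, it lies in $B(z,4r)$. In that case, for $j\ge0$, the annulus $2^{-j-1}r\le|x-q|<2^{-j}r$ has measure $\ll2^{-j\kappa}\mu(B(z,r))$ by \eqref{eq:growth}, and the middle factor is $\ll2^{j\kappa/2}$ on it. Summing over $j$ proves the lemma.
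\end{proof}

\begin{lemma}\label{lem:bump}
For every $K\ge1$ there is $c_K>0$ with the following property. If $W_r(z)\le K$, then there are $\gamma\in\Gamma$ and a $(1/r)$-Lipschitz function $\varphi:\R^d\to[0,1]$, vanishing outside $B(z,r)$, such that:
\begin{enumerate}
\item $\gamma(3B)\subset B(z,r)$ and $|\gamma|\ge c_Kr$;
\item $\varphi\mu$ is a multiple of $\gamma_*\nu$, of mass at least $c_K\mu(B(z,r))$.
\end{enumerate}
\end{lemma}

\begin{proof}
The similarity $x\mapsto z+rx$ is a frame based at $(z,r)$, a point of the convex hull. So it equals $\beta g$, where $\beta\in\Gamma$ and $g$ lies in a compact subset of $\{g\in G:g0\in\Lambda\}$ which depends only on $K$. By minimality, $gB(0,1)$ contains $\beta_00$ for some $\beta_0\in\Gamma$. For large $n$, the element $\beta_1=\beta_0\ell^n$ then satisfies $g^{-1}\beta_1(3B)\subset B(0,1)$. The same $\beta_1$ works for all nearby $g$, so by compactness we can arrange that $|g^{-1}\beta_1|\gg_K1$. Now $\gamma=\beta\beta_1=(\beta g)(g^{-1}\beta_1)$ satisfies (1).

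By \eqref{eq:conformal}, the density of $\gamma_*\nu$ with respect to $\mu$ is proportional to the function which equals $\chi(x)(|\gamma'(0)|/|\gamma'(x)|)^\delta$ at $\gamma x\in\gamma B$ and vanishes elsewhere. This function equals $1$ at $\gamma0$. By Lemma~\ref{lem:adm} applied to $g^{-1}\beta_1$, it is $(C/|\gamma|)$-Lipschitz. Multiply it by $|\gamma|/(Cr)$ to get $\varphi$. Then $\varphi$ is $(1/r)$-Lipschitz and vanishes outside $B(z,r)$, so $\varphi\le1$. Also $\varphi\gg_K1$ on a ball of radius $\gg_Kr$ about $\gamma0\in\Lambda$. By \eqref{eq:growth}, $\mu(\varphi)\gg_K\mu(B(\gamma0,2r))\ge\mu(B(z,r))$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stationary}]
Let $\lambda\in(0,1/4]$ and $K\ge1$, to be chosen in this order, and put $r_n=\lambda^n$. We construct Lipschitz functions $\chi=\chi_0\ge\chi_1\ge\dots\ge0$ such that, Lebesgue almost everywhere,
\begin{equation}\label{eq:gradient}
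|\nabla\chi_n|\le1+\chi_n/r_n.
\end{equation}

Suppose that $\chi_n$ is given. Let $Z_n$ be a maximal $2r_n$-separated subset of $\Lambda\cap\{\chi_n\ge20r_n\}$. By \eqref{eq:gradient}, $\log(\chi_n+r_n)$ is $(1/r_n)$-Lipschitz. Hence, for $z\in Z_n$,
\begin{equation}\label{eq:harnack}
\tfrac1{12}\chi_n(z)\le\chi_n\le8\chi_n(z)\qquad\text{on }B(z,2r_n).
\end{equation}
In particular these balls lie in $B$. For each $z\in Z_n$ with $W_{r_n}(z)\le K$, Lemma~\ref{lem:bump} at scale $r_n$ gives an element $\gamma_z$, which is therefore admissible, and a function $\varphi_z$. Put
\[
\chi_{n+1}=\chi_n-\frac1{24}\sum_{z\in Z_n,\ W_{r_n}(z)\le K}\chi_n(z)\varphi_z.
\]
The balls $B(z,r_n)$ are disjoint. By \eqref{eq:harnack}, $\chi_{n+1}\ge\chi_n/2$ and
\[
|\nabla\chi_{n+1}|\le1+2\chi_n/r_n\le1+\chi_{n+1}/r_{n+1}.
\]
This completes the construction.

We show that the remaining mass decays exponentially. Put
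\[
I_n=\mu(\chi_n),\qquad J_n=\mu(\chi_nW_{r_n}),\qquad m_z=\chi_n(z)\mu(B(z,r_n))\quad(z\in Z_n).
\]
By disjointness and \eqref{eq:harnack}, $\sum m_z\ll I_n$ and $\sum m_zW_{r_n}(z)\ll J_n$. At points of $\Lambda$ outside the balls $B(z,2r_n)$ we have $\chi_n<20r_n$. Thus Lemma~\ref{lem:drift} gives
\[
J_{n+1}\le\mu(\chi_nW_{r_{n+1}})\le C\lambda^{\kappa/4}J_n+C_\lambda\bigl(I_n+r_n^{3/4}\bigr).
\]
These constants do not depend on $K$. Fix $\lambda$ so small that, with $C_1$ independent of $K$,
\begin{equation}\label{eq:J}
J_{n+1}\le\tfrac12J_n+C_1(I_n+2^{-n}).
\end{equation}
The same covering gives $I_n\ll r_n+\sum m_z$. Splitting the sum according to whether $W_{r_n}(z)>K$, and using Lemma~\ref{lem:bump}(2), we get
\begin{equation}\label{eq:I}
I_n\le C2^{-n}+CK^{-1}J_n+C_K(I_n-I_{n+1}).
\end{equation}
Add $C_1+1$ times \eqref{eq:I} to \eqref{eq:J} and fix $K$ large. For some $C_2\ge1$, the result is
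\[
J_{n+1}+C_2I_{n+1}\le\tfrac34J_n+(C_2-1)I_n+C2^{-n}.
\]
So $J_n+C_2I_n$, and with it $I_n$, decays exponentially.

It follows that $\chi\mu=\sum_n(\chi_n-\chi_{n+1})\mu$. The $n$-th term has mass at most $I_n$, and it is a nonnegative combination of measures $\gamma_*\nu$ with $\gamma$ admissible and $|\gamma|\gg\lambda^n$. Dividing by $\mu(\chi)$ and collecting terms defines $p$. Finally, $\sum p_\gamma|\gamma|^{-\epsilon}\ll\sum_nI_n\lambda^{-\epsilon n}<\infty$ for small $\epsilon$.
\end{proof}

\begin{remark}
The appendix of \cite{LNP21} cautions that cusps obstruct exponential moments. Our moment is a small exponential moment of hyperbolic displacement. The $n$-th power of a parabolic element has displacement only $2\log n+O(1)$, so this does not imply a finite first moment in the word metric. There is thus no conflict with the singularity theorem of Guivarc'h--Le Jan \cite{GL93}.
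\end{remark}

\subsection{The frame flow as a factor}
Let $\omega=(\gamma_n)_{n\in\Z}$ be independent random elements of law $p$. Write $\E$ for expectation and $T$ for the shift, $(T\omega)_n=\gamma_{n+1}$. Put $g_0=\Id$, $g_n=\gamma_1\cdots\gamma_n$, and
\[
x(\omega)=\lim_{n\to\infty}g_n0,\qquad
y(\omega)=\lim_{n\to\infty}\gamma_0^{-1}\gamma_{-1}^{-1}\cdots\gamma_{1-n}^{-1}\infty.
\]
By Lemma~\ref{lem:adm}, both limits exist uniformly in $\omega$, with $x(\omega)\in B$ and $\jmath y(\omega)\in B$. More precisely, $\gamma_1,\dots,\gamma_n$ determine $x(\omega)$ to within $2|g_n|\le2^{1-n}$, and $\gamma_{1-n},\dots,\gamma_0$ determine $\jmath y(\omega)$ to within $2^{1-n}$. Since $\nu=\E(g_n)_*\nu$ for every $n$, the law of $x(\omega)$ is $\nu$.

Define a frame, the \emph{generalized holonomy} and the \emph{return time} by
\[
F(\omega)=\Gamma F(x(\omega),y(\omega)),\qquad
\GHol_n(\omega)=Dg_n(x(T^n\omega)),\qquad
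R(\omega)=t(\GHol_1(\omega)).
\]
By the chain rule, $t(\GHol_n)=R_n:=\sum_{0\le j<n}R\circ T^j$. We have $\log2\le R\le\log(4/|\gamma_1|)$, so $\E e^{\epsilon R_n}\le C^n$ and $\bar R:=\E R<\infty$. Since $g_n$ sends $x(T^n\omega)$ to $x(\omega)$ and $y(T^n\omega)$ to $y(\omega)$, formula \eqref{eq:frame} gives
\begin{equation}\label{eq:cocycle}
F(T^n\omega)=F(\omega)\GHol_n(\omega).
\end{equation}

\begin{proposition}\label{prop:factor}
For every bounded Borel function $\phi$ on $\Gamma\backslash G$,
\[
\m(\phi)=\frac1{\bar R}\,\E\int_{\{l\in L\,:\,0\le t(l)<R(\omega)\}}\phi(F(\omega)l)\,dl.
\]
\end{proposition}

\begin{proof}
The right side defines an $M$-invariant probability measure $m'$. So it suffices to treat $M$-invariant continuous $\phi$ of compact support. Put $\phi_t(\omega)=\int_0^t\phi(F(\omega)a_s)\,ds$. By \eqref{eq:cocycle},
\[
m'(\phi(\cdot\,a_t))-m'(\phi)=\bar R^{-1}\,\E[\phi_t\circ T-\phi_t]=0.
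\]
Whether the forward time averages of $\phi$ along a geodesic converge to $\m(\phi)$ depends only on its forward endpoint. By ergodicity, they do so for $\mu$-almost every endpoint. As $x(\omega)$ has law $\nu$, which is absolutely continuous with respect to $\mu$, they do so $m'$-almost everywhere. Each time average has $m'$-integral $m'(\phi)$, so dominated convergence gives $m'(\phi)=\m(\phi)$.
\end{proof}

\section{Transfer operators with holonomy}\label{sec:transfer}
Let $\sigma$ be an irreducible unitary representation of $M$ on $E_\sigma$, and let $s\in\mathbb C$. Define a representation $\rho=\rho_{s,\sigma}$ of $L$ by $\rho(a_tm)=e^{st}\sigma(m)$. The Lie algebra of $L$ has the basis consisting of $\Id$ and the matrices $X_{ij}=e_ie_j^{\mathsf T}-e_je_i^{\mathsf T}$, $i<j$. The Casimir operator $-\sum_{i<j}d\sigma(X_{ij})^2$ is a scalar, which we write as $\|\sigma\|^2$. Put $\|\rho\|^2=|s|^2+\|\sigma\|^2$. Then
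\begin{equation}\label{eq:casimir}
|d\rho(\Id)z|^2+\sum_{i<j}|d\rho(X_{ij})z|^2=\|\rho\|^2|z|^2\qquad\text{for }z\in E_\sigma,
\end{equation}
and in particular $\|d\rho(X)\|\ll\|\rho\|\|X\|$. The numbers $\|\sigma\|^2$, repeated $(\dim\sigma)^2$ times, are the Laplace eigenvalues of the connected compact group $M$. Hence $\inf_{\sigma\ne1}\|\sigma\|>0$, and $\sum_\sigma(\dim\sigma)^2(1+\|\sigma\|)^{-j}<\infty$ for large $j$.

For admissible $g$ and $f\in C^1(B,E_\sigma)$, put $g^*f(x)=\rho(Dg(x))^{-1}f(gx)$. By \eqref{eq:theta},
\begin{equation}\label{eq:derivative}
\partial_v\bigl(\rho(Dg)^{-1}\bigr)=-d\rho(\Theta(v,\xi_g))\,\rho(Dg)^{-1}.
\end{equation}

\begin{definition}[Transfer operator with holonomy]
For $\Re s>-\epsilon$, let
\[
\calM_{s,\sigma}f=\sum_\gamma p_\gamma\,\gamma^*f,
\qquad\text{so that}\qquad\calM^n_{s,\sigma}f=\E\,g_n^*f.
\]
\end{definition}

By Lemma~\ref{lem:adm} and the moment bound, this series converges in operator norm on $C^1(B,E_\sigma)$, locally uniformly in $s$. Thus $\calM_{s,\sigma}$ is holomorphic in $s$. Write $\|\cdot\|_2$ for the norm of $L^2(\nu)$.

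\begin{theorem}\label{thm:spectral}
For every $b_0>0$ there are $a_0,c,C>0$ with the following property. If $a,b\in\R$, $|a|\le a_0$ and $\|\rho_{ib,\sigma}\|\ge b_0$, then
\[
\|\calM^n_{a+ib,\sigma}f\|_2\le Ce^{-cn}\|f\|_{C^1}
\qquad\text{for all }n\ge0\text{ and }f\in C^1(B,E_\sigma).
\]
\end{theorem}

For $\Re s>0$, the operator $\calM_{s,\sigma}$ contracts the supremum norm by a factor $2^{-\Re s}$. So $\calR_{s,\sigma}=\sum_{n\ge0}\calM^n_{s,\sigma}$ is defined there. We regard it as an operator from $C^1$ to $L^2(\nu)$.

\begin{corollary}\label{cor:resolvent}
There is $a_0\in(0,\epsilon/2)$ such that the operators $\calR_{s,\sigma}$ for $\sigma\ne1$, and the operator $f\mapsto\calR_{s,1}f-\nu(f)/(\bar Rs)$, extend holomorphically to the strip $|\Re s|<a_0$, with norms bounded uniformly in $s$ and $\sigma$.
\end{corollary}

\begin{proof}[Proof that Theorem~\ref{thm:spectral} implies Corollary~\ref{cor:resolvent}]
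The operator $\calM_{0,1}$ fixes constants, preserves $\nu$, and contracts $\sup\|Df\|$ by a factor $1/2$. So $1$ is a simple isolated eigenvalue on $C^1$, with spectral projection $\Pi_0f=\nu(f)$. By analytic perturbation theory \cite[Chapter VII]{Kat95}, the eigenvalue and the projection continue holomorphically to $\lambda_s$ and $\Pi_s$ for $s$ near $0$, and $(\Id-\calM_{s,1})^{-1}-(1-\lambda_s)^{-1}\Pi_s$ is holomorphic there. Moreover,
\[
\lambda_0'=\sum_\gamma p_\gamma\,\nu(\log|\gamma'|)=-\bar R.
\]
This proves the claim for $\sigma=1$ on a disc $|s|\le2b_0$. We may take $b_0\le\inf_{\sigma\ne1}\|\sigma\|$ and $a_0\le b_0$. For all remaining $(s,\sigma)$, Theorem~\ref{thm:spectral} shows that the series defining $\calR_{s,\sigma}$ converges uniformly.
\end{proof}

\section{Non-concentration and local non-integrability}\label{sec:cancel}
In this section $g$ and $\tilde g$ are independent copies of $g_k$. The following proposition is the source of all cancellation.

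\begin{proposition}\label{prop:cancel}
There are $\epsilon_1\in(0,1)$ and $k_0\ge1$ with the following property. Let $\rho=\rho_{ib,\sigma}$ with $b\in\R$, let $k\ge k_0$, and let $w$ be admissible with $(1+\|\rho\|)|w|\le\epsilon_1$. Fix $x\in wB$, let $x'$ have law $w_*\nu$ independently of $g,\tilde g$, and put $U_g=\rho(Dg(x')^{-1}Dg(x))$. Then
\[
\E|U_gz-U_{\tilde g}z|^2\gg\|\rho\|^2|w|^2|z|^2\qquad\text{for all }z\in E_\sigma.
\]
\end{proposition}

We derive it from mean square versions of the non-concentration property (NCP) and the local non-integrability condition (LNIC) of \cite{SW21}.

\begin{lemma}[NCP]\label{lem:NCP}
For all admissible $w$, all $x\in\R^d$ and all unit vectors $u$,
\[
\int\langle x'-x,u\rangle^2\,d(w_*\nu)(x')\gg|w|^2.
\]
\end{lemma}

\begin{proof}
Write $w=n_{w0}\,Dw(0)\,n_v^-$. The pole of $w$ is $-\iota v$, so $|v|\le1/3$. The integral is at least the $\nu$-variance of $\langle w(\cdot),u\rangle$. This equals $|w'(0)|^2$ times the $\nu$-variance of $\langle n_v^-(\cdot),u'\rangle$ for some unit vector $u'$. The last variance is positive because $\supp\nu$ is spanning. It is continuous in $(v,u')$, which ranges over a compact set.
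\end{proof}

\begin{lemma}[LNIC]\label{lem:LNIC}
There is $k_0\geq1$ such that for all $k\ge k_0$, all $x\in B$ and all unit vectors $u$,
\[
\E\langle\xi_g(x)-\xi_{\tilde g}(x),u\rangle^2\gg1.
\]
\end{lemma}

\begin{proof}
Let $\Lambda_-$ be the support of the law of $y(\omega)$. We claim that it is spanning. Since $y(T\omega)=\gamma_1^{-1}y(\omega)$, we have $\gamma^{-1}\Lambda_-\subset\Lambda_-$ for $\gamma\in\supp p$. So the linear span of $\Lambda_-$ is invariant under the semigroup generated by $\supp p$. Every element $w$ of this semigroup is loxodromic, with attracting point in $wB$ and repelling point outside $B$. The closure of the set of attracting points therefore contains $\supp\nu$.

If $\Lambda_-$ were a single point, all these $w$ would share their repelling point. By discreteness they would share their attracting point, and $\nu$ would be a point mass. So for each $w$ there is $y\in\Lambda_-$ other than its repelling point. The attracting point $\lim w^ny$ then lies in the span of $\Lambda_-$. Hence this span contains $\supp\nu$, which proves the claim.

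It follows that the variance of $\langle\iota(y(\omega)-x),u\rangle$ is positive. By compactness it is bounded below uniformly in $(x,u)$. Now $g_k^{-1}\infty$ has the same law as $\gamma_0^{-1}\cdots\gamma_{1-k}^{-1}\infty$, which converges uniformly to $y(\omega)$. By \eqref{eq:xi}, the variance of $\langle\xi_g(x),u\rangle$ is thus bounded below for large $k$. The expectation in the lemma is twice this variance.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cancel}]
The random vectors $v=x'-x$ and $\zeta=\xi_{\tilde g}(x)-\xi_g(x)$ are independent, and $|v|\le2|w|$. By \eqref{eq:derivative} and Lemma~\ref{lem:adm}(2), the second derivatives of $U_g$ with respect to $x'$ are $O(\|\rho\|+\|\rho\|^2)$. Taylor's formula gives
\begin{equation}\label{eq:taylor}
U_gz-U_{\tilde g}z=d\rho(\Theta(v,\zeta))z+O(\epsilon_1\|\rho\||w||z|).
\end{equation}
Suppose that a random vector $X$ satisfies $\E\langle X,u\rangle^2\ge c$ for all unit vectors $u$. Diagonalizing shows that $\E\,q(X)\ge c\sum_iq(e_i)$ for every nonnegative quadratic form $q$ on $\R^d$. Since $\Theta$ is bilinear, we can apply this to $v$ and then to $\zeta$. Lemmas~\ref{lem:NCP} and~\ref{lem:LNIC} give
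\[
\E|d\rho(\Theta(v,\zeta))z|^2\gg|w|^2\sum_{i,j}|d\rho(\Theta(e_i,e_j))z|^2\ge|w|^2\|\rho\|^2|z|^2.
\]
The last step is \eqref{eq:casimir}, because $\Theta(e_i,e_i)=\Id$ and $\Theta(e_i,e_j)=X_{ij}$ for $i<j$. For small $\epsilon_1$ this dominates the error in \eqref{eq:taylor}.
\end{proof}

\section{The spectral bound}\label{sec:spectral}
We now prove Theorem~\ref{thm:spectral}. Fix a unitary $\rho=\rho_{ib,\sigma}$, use it to define $g^*$, and write $\calM=\calM_{ib,\sigma}$. No constant in this section depends on $\rho$. Put $r=\epsilon_1/(1+\|\rho\|)$; we will decrease $\epsilon_1$ once more, in the proof of Proposition~\ref{prop:LY}.

\begin{definition}[Stopping time, Overshoot weight]
Let
\[
\tau(\omega)=\min\{n:|g_n|\le r\},\qquad w(\omega)=g_\tau,\qquad V(\omega)=(r/|w|)^\epsilon\ge1.
\]
\end{definition}

Conditionally on $w$, the point $x(\omega)=w\,x(T^\tau\omega)$ has law $w_*\nu$. For $k\ge1$, the product $g_k\,w(T^k\omega)$ equals some $g_n$ with $|g_n|\le r$. Hence $n\ge\tau$, and
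\begin{equation}\label{eq:nested}
g_k\,w(T^k\omega)B\subset w(\omega)B.
\end{equation}
Put $C_0=(1-2^{-\epsilon})^{-1}\E(4/|\gamma_1|)^\epsilon$. The next lemma takes the place of the large deviation property of \cite{LPS23}.

\begin{lemma}\label{lem:overshoot}
We have $\E V\le C_0$. Moreover, for every function $\varphi:\Gamma\to[0,\infty)$,
\[
\E[\varphi(w)\,V\circ T]\le\E[\varphi(w)(2^{-\epsilon}V+C_0)].
\]
\end{lemma}

\begin{proof}
Let $h_1=\Id$, $h_n=\gamma_2\cdots\gamma_n$, and $X_n=\one_{\{|h_n|>r\}}(r/|h_n|)^\epsilon$. Since $|h_{n+1}|\le|h_n|/2$, we have $\sum_nX_n\le(1-2^{-\epsilon})^{-1}$. As noted above, $w(T\omega)=h_j$ for some $j\ge\tau$. If $j=\tau$, then $|w|\le|h_j|/2$, so $V\circ T\le2^{-\epsilon}V$. If $j=n+1>\tau$, then $|h_n|>r$ and $|h_j|\ge|h_n||\gamma_{n+1}|/4$. In both cases
\[
V\circ T\le2^{-\epsilon}V+\sum_{n\ge1}\one_{\{\tau\le n\}}X_n\,(4/|\gamma_{n+1}|)^\epsilon.
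\]
The variable $\varphi(w)\one_{\{\tau\le n\}}X_n$ depends only on $\gamma_1,\dots,\gamma_n$, so it is independent of $\gamma_{n+1}$. Multiplying by $\varphi(w)$ and taking expectations proves the second claim. The first follows in the same way from
\[
V\le\sum_{n\ge0}\one_{\{|g_n|>r\}}(r/|g_n|)^\epsilon(4/|\gamma_{n+1}|)^\epsilon.\qedhere
\]
\end{proof}

For $f\in C^1(B,E_\sigma)$, define
\begin{gather*}
S(f)=\E\Bigl[V\sup_{wB}|f|^2\Bigr],\qquad
Q(f)=r^2\,\E\sup_{wB}\|Df\|^2,\\
N(f)^2=S(f)+64C_0Q(f).
\end{gather*}
Then $N$ is a seminorm, and $\|f\|_2\le N(f)\ll\|f\|_{C^1}$. It satisfies the following two inequalities.

\begin{proposition}[Lasota--Yorke inequality]\label{prop:LY}
If $\epsilon_1$ is small enough, there is $\theta\in(0,1)$ such that for all $f$,
\[
N(\calM f)^2\le\sum_\gamma p_\gamma N(\gamma^*f)^2\le\theta N(f)^2+C\|f\|_2^2.
\]
\end{proposition}

\begin{proposition}[Poincar\'e inequality]\label{prop:poincare}
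For all $k\ge k_0$ and all $f$,
\[
\|\rho\|^2\,\E\bigl[|w|^2|\calM^kf(x(\omega))|^2\bigr]
\ll\|f\|_2^2-\|\calM^kf\|_2^2+4^{-k}Q(f).
\]
\end{proposition}

\begin{proof}[Proof that Propositions~\ref{prop:LY} and~\ref{prop:poincare} imply Theorem~\ref{thm:spectral}]
Here the constants may depend on $b_0$. Put $u_n=\|\calM^nf\|_2^2$ and $v_n=N(\calM^nf)^2$. By Jensen's inequality and stationarity, $u_n$ is nonincreasing. We also have $u_n\le v_n$ and
\begin{equation}\label{eq:v}
v_{n+1}\le\theta v_n+Cu_n.
\end{equation}
Hence $v_j\ll v_n$ for all $j\ge n$.

Let $K\ge1$. If $V\le K$, then $\|\rho\||w|\ge K^{-1/\epsilon}\|\rho\|r\gg_K1$, because $\|\rho\|\ge b_0$. So in all cases
\[
1\le V/K+C_K\|\rho\|^2|w|^2.
\]
Multiply by $|\calM^{n+k}f(x(\omega))|^2$, take expectations, and apply Proposition~\ref{prop:poincare} to $\calM^nf$. This gives
\[
u_{n+k}\le(C/K+C_K4^{-k})v_n+C_K(u_n-u_{n+k}).
\]
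Substitute this bound into \eqref{eq:v}, writing $u_n=u_{n+k}+(u_n-u_{n+k})$. Fixing $K$ large, and then $k$ large, we obtain
\[
v_{n+1}\le\tfrac{1+\theta}2\,v_n+C(u_n-u_{n+k}).
\]
The last terms telescope, so $\sum_nv_n\ll v_0$. As in Datko's theorem on stable semigroups, summability gives a contraction: $nv_n\ll\sum_{j<n}v_j\ll v_0$. Thus there is $n_0$, independent of $\rho$ and $f$, with $N(\calM^{n_0}f)\le\frac12N(f)$.

It remains to allow $a\ne0$. We have $(\calM_{a+ib,\sigma}-\calM)f=\sum p_\gamma(|\gamma'|^a-1)\gamma^*f$. For scalar functions $\varphi$, the product rule gives $N(\varphi f)\ll\|\varphi\|_{C^1}N(f)$. By the Cauchy--Schwarz inequality and Proposition~\ref{prop:LY},
\[
N\bigl((\calM_{a+ib,\sigma}-\calM)f\bigr)^2
\ll N(f)^2\sum_\gamma p_\gamma\bigl\||\gamma'|^a-1\bigr\|_{C^1}^2.
\]
The sum does not involve $\rho$. It tends to $0$ with $a$, since its terms are $\ll p_\gamma|\gamma|^{-\epsilon}$ for $|a|\le\epsilon/2$. So for small $|a|$ we have $N(\calM_{a+ib,\sigma}f)\ll N(f)$ and $N(\calM^{n_0}_{a+ib,\sigma}f)\le\frac34N(f)$. Iterating and using $\|\cdot\|_2\le N\ll\|\cdot\|_{C^1}$ proves the theorem.
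\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:LY}]
The first inequality holds by convexity. The ball $wB$ contains $x(\omega)$ and has diameter at most $2r$, so
\[
\E\sup_{wB}|f|^2\le2\|f\|_2^2+8Q(f).
\]
Since $\gamma_1$ is independent of $w(T\omega)$, the inclusion \eqref{eq:nested} and Lemma~\ref{lem:overshoot} give
\begin{align*}
\sum_\gamma p_\gamma S(\gamma^*f)
&=\E\Bigl[(V\circ T)\sup_{\gamma_1w(T\omega)B}|f|^2\Bigr]
\le\E\Bigl[(2^{-\epsilon}V+C_0)\sup_{wB}|f|^2\Bigr]\\
&\le2^{-\epsilon}S(f)+8C_0Q(f)+2C_0\|f\|_2^2.
\end{align*}
By \eqref{eq:derivative} and Lemma~\ref{lem:adm},
\[
\|D(\gamma^*f)(x)\|\le\tfrac12\|Df(\gamma x)\|+C\|\rho\||f(\gamma x)|.
\]
Squaring, and using \eqref{eq:nested} and $r\|\rho\|\le\epsilon_1$, we get
\[
\sum_\gamma p_\gamma Q(\gamma^*f)\le\tfrac12Q(f)+C\epsilon_1^2\,\E\sup_{wB}|f|^2\le\tfrac34Q(f)+\|f\|_2^2
\]
for small $\epsilon_1$. The proposition follows with $\theta=\max\{2^{-\epsilon},7/8\}$.
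\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:poincare}]
Given $w$, let $x$ and $x'$ be independent with law $w_*\nu$. Each of them has unconditional law $\nu$. Let $g,\tilde g$ be copies of $g_k$, independent of each other and of $(w,x,x')$. Put $f_k=\calM^kf$, which is the mean of $g^*f$. Since $\rho$ is unitary and $gx$ has law $\nu$,
\[
\E|g^*f(x)-f_k(x)|^2=\|f\|_2^2-\|f_k\|_2^2,
\]
and the same holds for $x'$. With $U_g$ as in Proposition~\ref{prop:cancel}, we have
\[
g^*f(x')-U_g\,g^*f(x)=\rho(Dg(x'))^{-1}\bigl(f(gx')-f(gx)\bigr).
\]
This vector has norm at most $2^{1-k}r\sup_{gwB}\|Df\|$. The product $gw$ has the same law as $g_k\,w(T^k\omega)$, so by \eqref{eq:nested} the mean square of the vector is at most $4^{1-k}Q(f)$. The triangle inequality now gives
\[
\E|f_k(x')-U_gf_k(x)|^2\ll\|f\|_2^2-\|f_k\|_2^2+4^{-k}Q(f).
\]
The same holds for $\tilde g$, so $\E|U_gf_k(x)-U_{\tilde g}f_k(x)|^2$ obeys this bound too. To finish, condition on $(w,x)$ and apply Proposition~\ref{prop:cancel} with $z=f_k(x)$.
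\end{proof}

\section{Exponential mixing of the frame flow}\label{sec:mixing}
We may assume that $\m(\psi)=0$ and $\|\phi\|_{C^\alpha},\|\psi\|_{C^\alpha}\le1$. No constant below depends on $\alpha$, $\phi$ or $\psi$. For $h,l\in L$, put
\[
\Upsilon(h)=\bar R\int\phi(x)\psi(xh)\,d\m(x),\qquad
\Phi(\omega,l)=\one_{\{0\le t(l)<R(\omega)\}}\,\phi(F(\omega)l),
\]
and define $\Psi$ from $\psi$ in the same way. If $t(lh)\ge0$, exactly one $n\ge0$ satisfies $R_n\le t(lh)<R_{n+1}$. So for $t(h)\ge0$, Proposition~\ref{prop:factor} and \eqref{eq:cocycle} give
\begin{equation}\label{eq:renewal}
\Upsilon(h)=\sum_{n\ge0}\E\int_L\Phi(\omega,l)\,\Psi(T^n\omega,\GHol_n^{-1}lh)\,dl.
\end{equation}

Let $k\ge1$. Define $\Phi_k$ by averaging $\Phi$ over the coordinates $\gamma_i$ with $i>k$, and $\Psi_k$ by averaging $\Psi$ over those with $i\le-k$. For all $h\in L$, put
\[
\Upsilon_k(h)=\sum_{n\ge2k}\E\int_L\Phi_k(\omega,l)\,\Psi_k(T^n\omega,\GHol_n^{-1}lh)\,dl.
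\]
Since $R$ depends only on the coordinates of positive index, $|\Psi_k(\omega,l)|\le\one_{\{0\le t(l)<R\}}$. So at most one $n$ contributes for each $(\omega,l)$, and $|\Upsilon_k|\le\bar R$. Also, $\Phi_k$ and $\Psi_k$ vanish unless $0\le t(l)\le\log(4/|\gamma_1|)\le R+\log4$. In particular $\Upsilon_k(h)=0$ when $t(h)<-\log4$.

\begin{lemma}\label{lem:approx}
If $t(h)\ge0$, then $|\Upsilon(h)-\Upsilon_k(h)|\ll2^{-\alpha k}+C^ke^{-\epsilon t(h)/2}$.
\end{lemma}

\begin{proof}
Both $\iota(y-x)$ and $F(x,y)$ are smooth functions of $(x,\jmath y)\in B\times B$. Changing the coordinates of index at most $-k$ leaves $x(\omega)$ and $R$ unchanged and moves $\iota(y(\omega)-x(\omega))$ by $O(2^{-k})$. By \eqref{eq:stable}, it moves $F(\omega)l$ by $O(2^{-k})$ whenever $t(l)\ge0$. Thus
\[
|\Psi-\Psi_k|\ll2^{-\alpha k}\one_{\{0\le t(l)<R\}}.
\]
Changing the coordinates of index greater than $k$ leaves $y(\omega)$ unchanged. It moves $R$ by $O(2^{-k})$ and $x(\omega)$ by $O(2^{-k}e^{-R})$. Right multiplication by $l$ is $O(e^{|t(l)|})$-Lipschitz, so $F(\omega)l$ moves by $O(2^{-k})$ when $0\le t(l)<R$. Thus
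\[
\E\int_L|\Phi-\Phi_k|\,dl\ll2^{-\alpha k}.
\]
Finally, the terms of \eqref{eq:renewal} with $n<2k$ contribute at most
\[
\E\bigl[R\,\one_{\{R_{2k}>t(h)\}}\bigr]\ll e^{-\epsilon t(h)/2}\,\E e^{\epsilon R_{2k}}\le C^ke^{-\epsilon t(h)/2}.
\]
Drop these terms, then replace $\Psi$ by $\Psi_k$, and then $\Phi$ by $\Phi_k$.
\end{proof}

Let $a_0$ be given by Corollary~\ref{cor:resolvent}. For $\rho=\rho_{s,\sigma}$ with $\Re s>0$, put
\[
\widehat\Upsilon_k(\rho)=\int_L\Upsilon_k(h)\rho(h)^{-1}\,dh.
\]

\begin{lemma}\label{lem:laplace}
For each $\sigma$, the map $s\mapsto\widehat\Upsilon_k(\rho_{s,\sigma})$ extends holomorphically to $|\Re s|<a_0$. On this strip, $\|\widehat\Upsilon_k(\rho)\|\le C^k(1+\|\rho\|)$.
\end{lemma}

\begin{proof}
Fix a unit vector $z\in E_\sigma$ and define
\begin{align*}
f_s(x)&=\E\Bigl[\rho(Dg_k(x))^{-1}\int_L\Phi_k(\omega,l)\rho(l)z\,dl\Bigr],\\
H_s(\omega)&=\Bigl(\int_L\Psi_k(T^k\omega,l)\rho(l)^{-1}\,dl\Bigr)\rho(\GHol_k(\omega))^{-1}.
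\end{align*}
For $|\Re s|\le\epsilon/2$, the two integrals over $L$ are $O(|\gamma_1|^{-\epsilon/2})$ and $O(|\gamma_{k+1}|^{-\epsilon/2})$ respectively, and $\|\rho(Dg_k)^{-1}\|\le\prod_{i=1}^k(4/|\gamma_i|)^{\epsilon/2}$. By independence and \eqref{eq:derivative}, $f_s$ and $H_s$ are holomorphic on the strip, with values in $C^1$ and $L^2$, and
\[
\|f_s\|_{C^1}\le C^k(1+\|\rho\|),\qquad\E\|H_s\|^2\le C^k.
\]
Note that $H_s$ depends only on the coordinates of positive index.

Let $0<\Re s<a_0$, so that all sums and integrals converge absolutely. In the term $n=2k+j$ of $\widehat\Upsilon_k(\rho)z$, substitute $h=l^{-1}\GHol_nl'$. With $\omega'=T^{k+j}\omega$ we have $\GHol_n(\omega)=Dg_{k+j}(x(\omega'))\,\GHol_k(\omega')$, so the term becomes
\[
\E\Bigl[H_s(\omega')\,\rho\bigl(Dg_{k+j}(x(\omega'))\bigr)^{-1}\int_L\Phi_k(\omega,l)\rho(l)z\,dl\Bigr].
\]
Here $H_s(\omega')$ and $x(\omega')$ depend only on the $\gamma_i$ with $i>k+j$. Integrating over the $\gamma_i$ with $i\le k$, and then over those with $k<i\le k+j$, turns the remaining factors into $\calM^j_{s,\sigma}f_s(x(\omega'))$. Summing over $j\geq0$ gives
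\[
\widehat\Upsilon_k(\rho)z=\E\bigl[H_s(\omega)\,(\calR_{s,\sigma}f_s)(x(\omega))\bigr].
\]

Corollary~\ref{cor:resolvent} and the Cauchy--Schwarz inequality now give the lemma, except for the term $\E[H_s]\nu(f_s)/(\bar Rs)$ which appears when $\sigma=1$. In that case $\E H_0=\bar R\,\m(\psi)=0$ by Proposition~\ref{prop:factor}. So $\E[H_s]/s$ is holomorphic, and it is $O(C^k)$ by the maximum principle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $t\ge1$. Let $\vartheta\ge0$ be a smooth function of integral $1$ on $L\cong\R\times M$, supported within distance $2^{-k}$ of the identity, whose derivatives of order $j$ have $L^1$ norm $\ll_j2^{jk}$. Put $u(h)=\int_L\Upsilon_k(hl)\vartheta(l)\,dl$. As $\psi$ is H\"older, $|\Upsilon(a_tl)-\Upsilon(a_t)|\ll2^{-\alpha k}$ for $l\in\supp\vartheta$. By Lemma~\ref{lem:approx},
\begin{equation}\label{eq:smooth}
|\Upsilon(a_t)-u(a_t)|\ll2^{-\alpha k}+C^ke^{-\epsilon t/2}.
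\end{equation}

The function $u$ is smooth with bounded derivatives, and it vanishes when $t(h)<-3$. Its transform is $\check\vartheta(\rho)\widehat\Upsilon_k(\rho)$, where $\check\vartheta(\rho)=\int_L\vartheta(l)\rho(l)\,dl$. Fourier inversion on $\R\times M$ gives
\[
u(a_t)=\sum_\sigma\frac{\dim\sigma}{2\pi i}\int_{\Re s=a_0/2}e^{st}
\tr\bigl(\check\vartheta(\rho_{s,\sigma})\widehat\Upsilon_k(\rho_{s,\sigma})\bigr)\,ds.
\]
Integrating by parts with the Laplacian of $\R\times M$ shows that, for $|\Re s|<a_0$ and every $j\geq1$,
\[
\|\check\vartheta(\rho)\|\ll_j4^{jk}(1+\|\rho\|)^{-2j}.
\]
Fix $j$ large in terms of $d$. By Lemma~\ref{lem:laplace} we may move each line of integration to $\Re s=-a_0/2$, and the integrals and the sum over $\sigma$ converge absolutely. Hence $|u(a_t)|\le C^ke^{-a_0t/2}$. Together with \eqref{eq:smooth}, this gives a constant $C_3>1$ such that
\[
|\Upsilon(a_t)|\ll2^{-\alpha k}+C_3^ke^{-a_0t/2}\qquad\text{for all }k\ge1.
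\]
Take $k=\lceil ct\rceil$ with $c=a_0/(4\log C_3)$. The theorem follows with $\eta=\min\{c\log2,\,a_0/4\}$.
\end{proof}

\end{document}
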